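\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par{\bf Proof:}\ }{\ \rule{5pt}{5pt}\par\bigskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nij}{\mathcal N}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Knot}{\operatorname{Knot}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\begin{center}
{\LARGE\bf The knot space of a $G_2$-manifold\\[2mm]
is not formally K\"ahler\\[4mm]}
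\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
The vector product of a $G_2$-manifold defines an almost Hermitian
structure on its space of knots. A theorem of M.~Verbitsky asserts that
this structure is formally K\"ahler when the $G_2$-structure is parallel.
We show that this theorem is false: the Nijenhuis tensor is non-zero at
every knot of every $G_2$-manifold. We compute this tensor, and prove
that no other choice of complex structures on the normal spaces to
tangent lines restores integrability.
\end{minipage}}

\tableofcontents

\section{Introduction}

Let $M$ be an oriented Riemannian 3-fold or a $G_2$-manifold, so that
$TM$ carries a vector product $\star$. A tangent vector to the space
$\Knot(M)$ of oriented non-parametrized knots is a normal vector field
$X$ along a knot. If $T$ is the unit tangent field of this knot, then
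$IX:=T\star X$ is an almost complex structure on $\Knot(M)$, orthogonal
for the $L^2$-metric. In dimension 3, J.-L.~Brylinski \cite{Br} showed
that this structure is formally K\"ahler: its Hermitian form is closed
and its Nijenhuis tensor $\Nij$ vanishes (see also \cite{Lem},
\cite{LeB2}).

For holonomy $G_2$-manifolds the Hermitian form is still closed, by
M.~Movshev \cite{Mo}; J.-H.~Lee and N.~C.~Leung \cite{LL} extended this
to other vector products. The main theorem of M.~Verbitsky's paper
\cite[Theorem 4.17]{V} states that $\Nij$ vanishes in this case as well.
A second proof, with a generalization, was published by D.~Fiorenza and
H.~V.~L\^e \cite{FL1}.

The present paper began as an attempt to give a simpler proof of that
theorem. {\bf No proof can be given, because the statement is false.}
For the closed geodesic $t\mapsto te_1$ in the flat 7-torus one has
\[
\Nij(\sin t\cdot e_2,\ e_4)=-2\cos t\cdot e_7,
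\]
as can be checked by hand (Example \ref{torus}). Our main result,
Theorem \ref{main}, says that $\Nij$ has trivial kernel at every knot,
for every $G_2$-structure. The reason is that moving a knot along $X$
turns $T$ by the derivative $X'$, and so changes $IY$ by the normal part
of $X'\star Y$. In dimension 3 the product of two normal vectors has no
normal part. In dimension 7 it does. Subsection \ref{errors} identifies
a step which fails in each of the two published proofs.

This outcome was predicted by Movshev \cite[Section 6]{Mo}, who
considered it likely that $I$ is never integrable. As evidence, he
observed that the analogous space of paths issuing from the origin of
$\R^7$ contains the non-integrable sphere $S^6$ of rays. He left the
case of knots open. I am not aware of an earlier proof of his prediction.

Section \ref{remains} describes what can be saved. The knot space is
almost K\"ahler, and the knots in an associative submanifold form a
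formally K\"ahler space; these facts are known, and we include short
proofs. We then show that the theorem cannot be repaired by replacing
$T\star{}$ with another complex structure depending on the point and the
tangent direction (Theorem \ref{nogo}). This last argument uses the
method of A.~Blanchard \cite{Bl}, C.~LeBrun \cite{LeB1} and S.~O.~Wilson
\cite{W} for complex structures on $S^6$.

\section{Knot spaces and their almost complex structures}

\subsection{Charts and the Nijenhuis tensor}

Let $M$ be a Riemannian manifold, $\dim M\geq3$, with Levi-Civita
connection $\nabla$. {\bf A knot} is an immersion $S^1\to M$, injective
outside of a finite set, taken up to oriented reparametrization. Our
computations take place in a single chart, and do not depend on which
self-intersections are allowed. The reader may assume all knots embedded.

Fix a knot $S$ with unit speed parametrization $\gamma(t)$. Let
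$T=\dot\gamma$, let $NS=T^\perp\subset\gamma^*TM$ be the normal bundle,
and $P$ the orthogonal projection to $NS$. For $X\in\Gamma(NS)$, put
$X':=P\nabla_tX$. The standard chart of the Fr\'echet manifold
$\Knot(M)$ centered at $S$ (\cite{Br}, \cite{CMM}) takes a small section
$u\in\Gamma(NS)$ to the knot
\[
\gamma_u(t):=\exp_{\gamma(t)}u(t).
\]
Denote the unit tangent field of $\gamma_u$ by $T_u$. At the point $u$
of the chart, a vector $Y\in\Gamma(NS)$ represents the field
$d\exp_u(Y)$ along $\gamma_u$, taken modulo $T_u$.

\begin{definition}
An almost complex structure $I$ is {\bf formally integrable} if the
commutator of $(1,0)$-vector fields is of type $(1,0)$. An almost
Hermitian structure is {\bf almost K\"ahler} if its Hermitian form is
closed, and {\bf formally K\"ahler} if, in addition, $I$ is formally
integrable. {\bf The Nijenhuis tensor} of $I$ is
\[
\Nij(X,Y):=[IX,IY]-I[IX,Y]-I[X,IY]-[X,Y].
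\]
\end{definition}

Formal integrability and the formally K\"ahler condition are the same as
in \cite{V}. The $(0,1)$-part of $[X-\ii IX,\,Y-\ii IY]$ equals
$-\frac12(1+\ii I)\Nij(X,Y)$, so $I$ is formally integrable if and only
if $\Nij=0$.

In a chart, $I$ is a family of operators $I_u$ on $\Gamma(NS)$. Write
$\partial_XI:=\frac{d}{ds}I_{sX}|_{s=0}$. For constant vector fields
$X,Y$, at $u=0$ we have $[X,Y]=0$, $[X,IY]=(\partial_XI)Y$ and
$[IX,IY]=(\partial_{IX}I)Y-(\partial_{IY}I)X$. Therefore,
\begin{equation}\label{nij}
\begin{aligned}
\Nij(X,Y)&=A(X,Y)-A(Y,X),\\
A(X,Y)&:=(\partial_{IX}I)Y-I(\partial_XI)Y.
\end{aligned}
\end{equation}

\subsection{Normal complex structures and their variation}

\begin{definition}\label{normal}
{\bf A normal complex structure} on $M$ is a smooth family of operators
$J_v\in\End(T_mM)$, indexed by the points $m\in M$ and the unit vectors
$v\in T_mM$, such that $J_vv=0$ and $J_v$ restricts to a complex
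structure on $v^\perp$. It is not required to be orthogonal.
{\bf The induced almost complex structure} on $\Knot(M)$ is $IX:=J_TX$.
\end{definition}

In the chart, $I_uY$ is the unique section of $NS$ satisfying
\begin{equation}\label{chart}
d\exp_u(I_uY)=J_{T_u}\bigl(d\exp_u(Y)\bigr)+\lambda T_u
\end{equation}
for some function $\lambda$. Thus $(I_uY)(t)$ is linear in $Y(t)$, with
coefficients depending smoothly on $t$, $u(t)$ and $u'(t)$. In
particular, $I$ is smooth.

For $a\in v^\perp$, let $d_aJ$ be the derivative of $v\mapsto J_v$ along
the unit sphere of $T_mM$ in the direction $a$. For $a,b\in v^\perp$, put
\[
K(a,b):=P\bigl((d_aJ)b\bigr),
\]
where $P$ again denotes the orthogonal projection to $v^\perp$. Along a
knot, we always take $v=T$.

\begin{lemma}\label{variation}
For all $X,Y\in\Gamma(NS)$, one has
\[
(\partial_XI)Y=K(X',Y)+h(X,Y),
\]
where $h:NS\otimes NS\to NS$ is a map of vector bundles. If $J$ is
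invariant under parallel transport, then $h=0$.
\end{lemma}

\begin{pf}
Fix $t$, put $u=sX$ in \eqref{chart}, and apply $\nabla_s$ at $s=0$.
The Christoffel symbols of normal coordinates vanish at the origin, so
$\nabla_s\bigl(d\exp_{sX}Z(s)\bigr)=dZ/ds$ at $s=0$, for any curve $Z(s)$
in $T_{\gamma(t)}M$. Also, $\lambda=0$ at $s=0$, so the derivative of the
last term of \eqref{chart} is proportional to $T$. Projecting to $NS$,
we obtain
\[
(\partial_XI)Y=P\bigl((\nabla_sJ_{T_{sX}})Y\bigr).
\]
Since $\nabla$ is torsion-free, $\nabla_s\dot\gamma_{sX}=\nabla_tX$ at
$s=0$. Normalizing the length removes the tangential component, hence
\begin{equation}\label{turn}
\nabla_sT_{sX}|_{s=0}=X'.
\end{equation}
The velocity of the curve $s\mapsto T_{sX}(t)$ in the unit sphere bundle
therefore has vertical part $X'(t)$ and horizontal part $X(t)$. By the
chain rule, the first contributes $K(X',Y)$. The second contributes a
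term bilinear in $X(t)$ and $Y(t)$, which is zero if $J$ is invariant
under parallel transport.
\end{pf}

\begin{corollary}\label{symbol}
Suppose that $X(t_0)=0$, $X'(t_0)=a$ and $Y(t_0)=b$. Then, with
$J=J_{T(t_0)}$,
\[
\Nij(X,Y)(t_0)=K(Ja,b)-JK(a,b).
\]
\end{corollary}

\begin{pf}
Substitute Lemma \ref{variation} in \eqref{nij}. All terms in which $X$
is not differentiated vanish at $t_0$; these include $A(Y,X)$ and the
terms with $h$. Finally, $(IX)'(t_0)=Ja$, again because $X(t_0)=0$.
\end{pf}

Such $X$ and $Y$ exist for any $a,b\perp T(t_0)$: extend $a$ and $b$ to
sections of $NS$ supported near $t_0$, and multiply the first by $t-t_0$.

\section{$G_2$-manifolds}

\subsection{The vector product}

\begin{definition}
{\bf An almost $G_2$-manifold} is a Riemannian 7-manifold with a 3-form
$\rho$ which at each point, in some orthonormal basis, is written as
\begin{equation}\label{rho}
\rho=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}
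\end{equation}
(see \cite{Bry}). It is {\bf a holonomy $G_2$-manifold} if
$\nabla\rho=0$. {\bf The vector product} is defined by
$\langle x\star y,z\rangle=\rho(x,y,z)$.
\end{definition}

This is the product of imaginary octonions followed by taking the
imaginary part. It satisfies the standard identity
\begin{equation}\label{cross}
x\star(x\star y)=-|x|^2y+\langle x,y\rangle x.
\end{equation}
Hence $J_v:=v\star{}$ is a normal complex structure. The structure $I$
which it induces on $\Knot(M)$ is the one considered in \cite{Mo},
\cite{V} and \cite{FL1}. Since $J_v$ is linear in $v$, we have
$d_aJ=a\star{}$, and so
\begin{equation}\label{diamond}
K(a,b)=a\diamond b,\qquad\text{where}\quad a\diamond b:=P(a\star b).
\end{equation}

\subsection{The product of two normal vectors}

The following well-known lemma is all the linear algebra we need.

\begin{lemma}\label{algebra}
Let $v$ be a unit vector, $J=J_v$, and $a,b\in v^\perp$. Then
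\begin{itemize}
\item[(i)] $(Ja)\diamond b=a\diamond(Jb)=-J(a\diamond b)$;
\item[(ii)] $|a\diamond b|^2=|a|^2|b|^2-\langle a,b\rangle^2
-\langle a,Jb\rangle^2$.
\end{itemize}
\end{lemma}

\begin{pf}
Polarizing \eqref{cross} in $x$ gives
$v\star(a\star b)+a\star(v\star b)=\langle a,b\rangle v$. Its projection
to $v^\perp$ is $J(a\diamond b)+a\diamond(Jb)=0$. As $\diamond$ is
skew-symmetric, (i) follows. Next, \eqref{cross} gives
\[
|a\star b|^2=-\langle a\star(a\star b),b\rangle
=|a|^2|b|^2-\langle a,b\rangle^2,
\]
and the component of $a\star b$ along $v$ is
$\rho(a,b,v)=-\langle a,Jb\rangle$. This proves (ii).
\end{pf}

\section{Non-integrability of the knot space of a $G_2$-manifold}

\subsection{A counterexample in the flat torus}

We start with a computation which uses only the definition of $I$ and
formula \eqref{nij}.

\begin{example}\label{torus}
Let $M=\R^7/2\pi\Z^7$ with the constant form \eqref{rho}. This is a
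holonomy $G_2$-manifold. Take $\gamma(t)=te_1$. The nearby knots are
$\gamma_u(t)=te_1+u(t)$, with $u:\R/2\pi\Z\to e_1^\perp$. To find $I_uY$,
subtract from $T_u\star Y$ the multiple of $T_u$ which makes it
orthogonal to $e_1$:
\begin{align*}
I_uY&=\frac{(e_1+u')\star Y-\langle u'\star Y,e_1\rangle(e_1+u')}
{\sqrt{1+|u'|^2}}\\
&=e_1\star Y+P(u'\star Y)+O(|u'|^2).
\end{align*}
Let $X=\sin t\cdot e_2$ and $Y=e_4$. At $u=0$ one has
$IX=\sin t\cdot e_3$ and $IY=e_5$. Since $Y$ and $IY$ do not depend on
$t$, we have $\partial_YI=\partial_{IY}I=0$. By \eqref{rho},
$e_3\star e_4=-e_7$, $e_2\star e_4=e_6$ and $e_1\star e_6=e_7$. Now
\eqref{nij} gives
\[
\Nij(X,Y)=\cos t\,\bigl(e_3\star e_4-e_1\star(e_2\star e_4)\bigr)
=-2\cos t\cdot e_7\neq0.
\]
\end{example}

\subsection{The Nijenhuis tensor of the knot space}

The same thing happens at every knot, whatever the $G_2$-structure.

\begin{theorem}\label{main}
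Let $M$ be an almost $G_2$-manifold (for instance, a holonomy
$G_2$-manifold), and $S\in\Knot(M)$. For each non-zero
$Y\in T_S\Knot(M)$ there exists $X\in T_S\Knot(M)$ with
$\Nij(X,Y)\neq0$. In particular, $I$ is not formally integrable on any
non-empty open subset of $\Knot(M)$, and no metric makes
$(\Knot(M),I)$ formally K\"ahler.
\end{theorem}

\begin{pf}
Choose $t_0$ with $b:=Y(t_0)\neq0$, and a unit vector $a$ orthogonal to
$T(t_0)$, $b$ and $Jb$. This is possible because $7>3$. Take $X$ with
$X(t_0)=0$ and $X'(t_0)=a$. By Corollary \ref{symbol}, \eqref{diamond}
and Lemma \ref{algebra} (i),
\[
\Nij(X,Y)(t_0)=(Ja)\diamond b-J(a\diamond b)=-2J(a\diamond b).
\]
By Lemma \ref{algebra} (ii), this vector has length $2|b|\neq0$.
\end{pf}

When $\rho$ is parallel, the whole tensor has a closed expression.
Consider the connection $DX:=\frac12\bigl(X'-I(IX)'\bigr)$ on $NS$. It
commutes with $I$.

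\begin{proposition}\label{formula}
For a knot in a holonomy $G_2$-manifold,
\[
\Nij(X,Y)=-2I\bigl(DX\diamond Y+X\diamond DY\bigr).
\]
\end{proposition}

\begin{pf}
Here $h=0$, so Lemma \ref{variation} reads
$(\partial_XI)Y=X'\diamond Y$. By Lemma \ref{algebra} (i),
$Z\diamond Y=I\bigl((IZ)\diamond Y\bigr)$ for all $Z$. Taking $Z=(IX)'$,
we find
\[
A(X,Y)=(IX)'\diamond Y-I(X'\diamond Y)=-2I(DX\diamond Y).
\]
It remains to apply \eqref{nij}.
\end{pf}

\subsection{Where the two published proofs fail}\label{errors}

Nothing in the proof of Theorem \ref{main} depends on this subsection.

The argument of \cite{V} lifts each knot to the unit sphere bundle by
means of its tangent field. To a $k$-form $\beta$ on that bundle it
assigns a $k$-form $\tilde\beta$ on the knot space, by integrating
$\beta(X_1,\dots,X_k)$ against arc length. A certain 3-form $\Omega$
gives in this way a non-degenerate $(3,0)$-form $\tilde\Omega$.
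Integrability is deduced from $d\tilde\Omega=0$, and this is obtained in
\cite[Subsection 4.5]{V} by identifying $d\tilde\Omega$ with
$\widetilde{d\Omega}$. However, $\beta\mapsto\tilde\beta$ is not
integration along the fiber. It depends on the length element and on the
choice of normal representatives of the $X_i$. Both vary with the knot,
and the operation does not commute with $d$.

Indeed, $\tilde\Omega$ is not closed in Example \ref{torus}. Its real
part is
\[
\alpha_u(X,Y,Z)=\int\rho(P_uX,P_uY,P_uZ)\,d\ell_u,
\]
where $P_u$ is the orthogonal projection to $T_u^\perp$ and $d\ell_u$ is
the length element. To first order in $u$ we have
$P_uX=X-\langle X,u'\rangle e_1$ and $d\ell_u=dt$, whether the length is
measured on the knot or on its lift. Hence
\[
(\partial_W\alpha)(X,Y,Z)=-\int_0^{2\pi}\sum_{\text{cyclic in }X,Y,Z}
\langle X,W'\rangle\,\rho(e_1,Y,Z)\,dt,
\]
which gives
\[
d\alpha(\sin t\cdot e_2,\ \cos t\cdot e_2,\ e_4,\ e_5)
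=-\int_0^{2\pi}(\cos^2t+\sin^2t)\,dt=-2\pi.
\]
This problem is separate from the error found in \cite{FL2} in the
theorem on CR twistor spaces quoted in \cite{V}. That error concerns
curvature, and does not affect flat manifolds.

The argument of \cite{FL1} uses the torsion-free connection
$\nabla^\perp$ on $\Knot(M)$, which differentiates a normal field $Y_s$
along a deformation of the knot and projects the result to the normal
bundle. It rests on the assertion that $\nabla^\perp I=0$. But
$\nabla\rho=0$ and \eqref{turn} give
\[
\nabla^\perp_X(IY)=P\nabla_s(T_{sX}\star Y_s)
=X'\diamond Y+I\nabla_X^\perp Y.
\]
Thus $(\nabla_X^\perp I)Y=X'\diamond Y$, which equals $\cos t\cdot e_6$
in Example \ref{torus}.

\begin{remark}
The main theorem of \cite{FL1} also covers spaces of surfaces in
holonomy $Spin(7)$-manifolds, and it fails there too. Let $M$ be a
holonomy $G_2$-manifold, and equip $S^1\times M$ with the parallel Cayley
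form $\Phi=d\theta\wedge\rho+*\rho$. Since
$\Phi(\partial_\theta,T,X,\cdot)=\rho(T,X,\cdot)$, the map
$S\mapsto S^1\times S$ from $\Knot(M)$ to the space of tori in
$S^1\times M$ intertwines the almost complex structures (up to a sign
convention), and therefore their Nijenhuis tensors. Its differential is
injective, so the Nijenhuis tensor of the space of tori is non-zero.
\end{remark}

\section{What remains of the K\"ahler structure}\label{remains}

\subsection{The symplectic form and associative submanifolds}

\begin{definition}
A 3-dimensional submanifold of an almost $G_2$-manifold is
{\bf associative} if its tangent spaces are closed under $\star$.
\end{definition}

In the next proposition, (i) is due to Movshev \cite{Mo} and (ii) to
Brylinski \cite{Br}. The proof of (ii) is in substance that of
\cite{FL1}, which simplifies an argument of Henrich and is valid in this
dimension.

\begin{proposition}\label{true}
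\mbox{}
\begin{itemize}
\item[(i)] If $M$ is an almost $G_2$-manifold with $d\rho=0$, in
particular a holonomy $G_2$-manifold, then $\Knot(M)$ is almost K\"ahler.
\item[(ii)] If $L$ is an oriented Riemannian 3-fold, then $\Knot(L)$ is
formally K\"ahler.
\item[(iii)] If $L\subset M$ is associative, then the almost Hermitian
structure of $\Knot(M)$ restricts to a formally K\"ahler structure on
$\Knot(L)$.
\end{itemize}
\end{proposition}

\begin{pf}
The Hermitian form is
\[
\omega(X,Y)=\int\langle IX,Y\rangle\,dt=\int\rho(\dot\gamma,X,Y)\,dt.
\]
For a finite-dimensional family of knots $f:U\times S^1\to M$, the
pullback of $\omega$ to $U$ is, up to sign, the integral of $f^*\rho$
along the fiber $S^1$. It is closed by Stokes' theorem. Any three
tangent vectors at a knot are tangent to such a family, which proves (i).

The same argument applies to $L$ with its volume form. The vector
product of $L$ is parallel, and the product of two vectors orthogonal to
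$v$ is proportional to $v$. Thus $h=0$ and $K=0$ in Lemma
\ref{variation}, and $\Nij=0$ by \eqref{nij}. This proves (ii).

If $L$ is associative, then $\rho|_L$ is a Riemannian volume form, and
its vector product is the restriction of $\star$. So (iii) follows from
(ii).
\end{pf}

In (iii), the tangent space to $\Knot(L)$ consists of the sections of a
complex line sub-bundle of $NS$. One cannot go beyond this rank.

\begin{proposition}
Let $S$ be a knot in a holonomy $G_2$-manifold, and $E\subset NS$ a
non-zero complex sub-bundle. Then $\Nij$ vanishes on
$\Gamma(E)\times\Gamma(E)$ if and only if $E$ has complex rank 1.
\end{proposition}

\begin{pf}
If the rank is at least 2, the sections $X,Y$ in the proof of Theorem
\ref{main} can be chosen in $E$. If it is 1, write locally $X=fZ$ and
$Y=gZ$, with complex functions $f,g$. The product $\diamond$ is
skew-symmetric and, by Lemma \ref{algebra} (i), antilinear in each
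argument. Hence
\[
DX\diamond Y+X\diamond DY=\bar f\bar g\,(DZ\diamond Z+Z\diamond DZ)=0,
\]
and Proposition \ref{formula} applies.
\end{pf}

\subsection{Other normal complex structures}

One could hope to recover integrability by a better choice of the
operators $J_v$. This is impossible.

\begin{theorem}\label{nogo}
Let $M$ be a Riemannian manifold of dimension $n\geq3$, with a normal
complex structure $J$. If the induced almost complex structure on
$\Knot(M)$ is formally integrable, then $n=3$.
\end{theorem}

\begin{pf}
Fix $m\in M$, and let $\Sigma$ be the unit sphere in $V=T_mM$. Since
$T_v\Sigma=v^\perp$, the operators $J_v$ form an almost complex structure
on $\Sigma$; in particular, $n=2k+1$. Each $v\in\Sigma$ is tangent to an
embedded knot, so Corollary \ref{symbol} gives
\begin{equation}\label{linear}
K(Ja,b)=JK(a,b)\qquad\text{for all }a,b\in T_v\Sigma.
\end{equation}
We extend $K$ complex linearly in $b$, and consider the map
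\[
F:\Sigma\to\Gr_{k+1}(V\otimes\C),\qquad
F(v):=\C v\oplus T_v^{0,1}\Sigma.
\]
For $a\in T_v\Sigma$, the vector $dF(a)$ is a linear map from $F(v)$ to
$(V\otimes\C)/F(v)=T_v^{1,0}\Sigma$. It is computed by differentiating
local sections of $F$ along $a$. The section $v$ gives
\[
dF(a)v=a^{1,0}.
\]
For a local section $b$ of $T^{0,1}\Sigma$, differentiate $J_vb=-\ii b$
and project to $v^\perp$. This gives
$K(a,b)=-(J+\ii)Pd_ab=-2\ii(Pd_ab)^{1,0}$, that is,
\[
dF(a)b=\tfrac{\ii}{2}K(a,b).
\]
The first formula shows that $dF$ is injective. Both formulas, together
with \eqref{linear}, show that $dF(Ja)=\ii dF(a)$.

Let $\eta$ be the pullback under $F$ of a K\"ahler form of the
Grassmannian. It is closed, and $\eta(a,Ja)>0$ for all $a\neq0$. Thus
$\eta$ is a symplectic form on $\Sigma=S^{2k}$. This forces
$H^2(S^{2k},\R)\neq0$, hence $k=1$.
\end{pf}

\begin{remark}
In terms of the round connection on $\Sigma$, equation \eqref{linear}
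reads $\nabla_{Ja}J=J\nabla_aJ$. Wilson \cite{W} proved that no complex
structure on $S^6$ satisfies it, extending the theorem of \cite{Bl} and
\cite{LeB1} on orthogonal complex structures. The use of a map to the
Grassmannian is taken from \cite{LeB1} and \cite{W}. What is added here
is that integrability on the knot space forces this equation. Theorem
\ref{nogo} makes no claim about almost complex structures on $\Knot(M)$
which are non-local or depend on higher derivatives of the knot.
\end{remark}

\end{document}
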